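\documentclass[12pt]{elsarticle}
\usepackage{mathrsfs,mathtools,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\A{{\mathscr A}}
\def\UA{{\mathbb A}}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A short proof of the residual continuity of pullback and uniform attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoang, Olson and Robinson proved that the pullback attractors $\A_\lambda(t)$ of a parameterized family of processes are continuous in $\lambda$, for all times $t$, at the points of a single residual set. We give a short proof that starts from the definitions. It consists of one limit, used twice, and the choice of a finite net with as few points as possible. The proof treats the two cases of the theorem together. It needs neither the compactness hypothesis on unions of attractors nor the completeness of the parameter space. The same choice of net gives the corresponding theorem for uniform attractors.
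\end{abstract}

\end{frontmatter}

\section{Introduction}

Attractors record the long-time behavior of dissipative systems (see \cite{CLR,CV}), and one would like them to change little when the system is perturbed. For non-empty subsets $A$ and $C$ of a metric space $(X,d)$, write
$$
\rho(A,C)=\adjustlimits\sup_{a\in A}\inf_{c\in C}d(a,c),
\qquad
\Delta(A,C)=\max\{\rho(A,C),\rho(C,A)\}.
$$
A family of sets $A_\lambda$ is \emph{upper semicontinuous} at $\lambda$ if $\rho(A_\mu,A_\lambda)\to0$ as $\mu\to\lambda$, and \emph{continuous} at $\lambda$ if $\Delta(A_\mu,A_\lambda)\to0$. For attractors the first property is routine \cite{HLR}. The second can fail, and establishing it at a prescribed parameter calls for further information, such as a gradient structure \cite{HR}.

Babin and Pilyugin \cite{BP} showed that global attractors are nevertheless continuous at a residual set of parameters. Hoang, Olson and Robinson gave another proof in \cite{HOR1} and extended it to non-autonomous systems in \cite{HOR2}. We recall their main result. Let $\Lambda$ and $X$ be complete metric spaces, let $S_\lambda(\cdot,\cdot)$, $\lambda\in\Lambda$, be processes on $X$, and consider the conditions
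\begin{itemize}
\item[(L1)] each $S_\lambda$ has a pullback attractor $\A_\lambda(\cdot)$;
\item[(L2)] one bounded set $D\subseteq X$ contains all the sets $\A_\lambda(t)$;
\item[(L3)] whenever $t\ge s$, the map $\lambda\mapsto S_\lambda(t,s)x$ is continuous, uniformly for $x$ in any bounded set.
\end{itemize}
Writing ``compact'' for ``bounded'' gives conditions (L2$'$) and (L3$'$).

\begin{theorem}[{\cite[Theorem 3.3]{HOR2}}]\label{original}
Assume {\rm(L1)} and one of the following:
\begin{itemize}
\item[\rm(i)] {\rm(L2$'$)} and {\rm(L3$'$)};
\item[\rm(ii)] {\rm(L2)}, {\rm(L3)}, and, for each $\lambda\in\Lambda$ and $t\in\R$, some ball $U$ about $\lambda$ is such that
\begin{equation}\label{E}
\bigcup_{\mu\in U}\A_\mu(t)\quad\text{has compact closure.}
\end{equation}
\end{itemize}
Then there is a residual set $\Lambda_*\subseteq\Lambda$ at whose points all the maps $\lambda\mapsto\A_\lambda(t)$, $t\in\R$, are continuous.
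\end{theorem}

The proof in \cite{HOR2} rests on three auxiliary results. The first is the continuity of $\lambda\mapsto\overline{S_\lambda(t,s)D}$. The second is Baire's theorem on pointwise limits of continuous maps, which is deduced in \cite{HOR1} from the category theorem. The third is the joint continuity of $(\lambda,B)\mapsto S_\lambda(t,s)B$ for closed subsets $B$ of a fixed compact set, and this is the source of \eqref{E} and of the division into cases. Li and Yang \cite[Theorem 2.4]{LY} extended the theorem to time-dependent phase spaces by the same three steps, assuming that either $\Lambda$ or the sets playing the role of $D$ are compact.

Our proof uses none of these results. We compare $\A_\mu(t)$ with $S_\lambda(t,s)\A_\mu(s)$, the image of the \emph{perturbed} attractor under the \emph{unperturbed} process. With $s$ far in the past, this comparison gives upper semicontinuity. With $s$ an integer, it carries continuity from time $s$ to every later time. Continuity at the integer times comes from choosing a smallest finite net. Since only one map $S_\lambda(t,s)$ is ever applied, near one compact set, condition \eqref{E} is not needed.

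Several ingredients are borrowed. Passing from upper semicontinuity to residual continuity is the strategy of Babin and Pilyugin. The general principle behind it is Fort's theorem \cite{Fort}, which we prove in full as Lemma~\ref{net}. Counting the points of finite nets is, as we recall it, also the idea of Fort's own proof, and we claim no novelty for it. The argument for upper semicontinuity is the standard one (see \cite{CLR} and \cite[Theorem 2.1]{LY}), and the use of integer times comes from \cite{HOR2}. Our contribution is the short route through these ideas and the weaker hypotheses that it requires.

Section~\ref{prelim} contains the definitions and Lemma~\ref{net}. In Section~\ref{pullback} we prove Theorem~\ref{main}, which includes Theorem~\ref{original}. Section~\ref{uniform} treats uniform attractors.

\section{Preliminaries}\label{prelim}

From now on $(X,d)$ is any non-empty metric space and $\Lambda$ is any topological space. Both $\rho$ and $\Delta$ satisfy the triangle inequality, and neither changes when a set is replaced by its closure. If $f\colon X\to X$ is continuous and $A$ is non-empty and compact, then
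\begin{equation}\label{image}
\Delta\big(f(C),f(A)\big)\to0\qquad\text{as}\qquad\Delta(C,A)\to0.
\end{equation}
This is the usual uniform continuity: for $\epsilon>0$ there is a $\delta>0$ such that $d(f(x),f(a))<\epsilon$ whenever $a\in A$, $x\in X$ and $d(x,a)<\delta$. (Otherwise $f$ would be discontinuous at a cluster point of the offending points $a$.)

\begin{definition}
A \emph{process} is a family of continuous maps $S(t,s)\colon X\to X$, $t\ge s$, with $S(t,t)={\rm id}$ and $S(t,\tau)S(\tau,s)=S(t,s)$ for $t\ge\tau\ge s$. Its \emph{pullback attractor} is the minimal family of non-empty compact sets $\A(t)$, $t\in\R$, such that
\begin{itemize}
\item[\rm(A1)] $S(t,s)\A(s)=\A(t)$ whenever $t\ge s$;
\item[\rm(A2)] $\rho\big(S(t,s)B,\A(t)\big)\to0$ as $s\to-\infty$, for each $t$ and each non-empty bounded $B$.
\end{itemize}
\end{definition}

In \cite{HOR2} processes are also continuous in $t$ and $s$; we shall not need this.

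\begin{definition}
A non-empty set $C\subseteq X$ is \emph{uniformly attracting} if
$$
\sup_{s\in\R}\rho\big(S(t+s,s)B,C\big)\to0\qquad\text{as}\qquad t\to\infty
$$
for each non-empty bounded $B$. The \emph{uniform attractor} $\UA$ is the minimal compact uniformly attracting set.
\end{definition}

A subset of $\Lambda$ is \emph{residual} if its complement is a countable union of nowhere dense sets. Thus open dense sets are residual, and so are countable intersections of residual sets.

\begin{lemma}[Fort]\label{net}
Let $A_\lambda$, $\lambda\in\Lambda$, be non-empty compact subsets of $X$, upper semicontinuous at every $\lambda$. Then $\lambda\mapsto A_\lambda$ is continuous at each point of a residual set.
\end{lemma}

\begin{proof}
For $r>0$ let $G_r$ be the union of all open sets $V\subseteq\Lambda$ such that $\Delta(A_\mu,A_\nu)\le2r$ for all $\mu,\nu\in V$. Then $G_r$ is open, and continuity holds at each point of $\bigcap_{k\ge1}G_{1/k}$. So it suffices to show that $G_r$ meets every non-empty open set $U$.

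For a non-empty finite set $F\subseteq X$ put
$$
V_F=\{\mu\in U:\ \rho(A_\mu,F)<r\}.
$$
This set is open, by upper semicontinuity and the triangle inequality. By compactness, it is non-empty for some $F$. Choose such an $F$ with the fewest points, and let $\mu\in V_F$. Every $y\in F$ is at distance less than $r$ from $A_\mu$, since otherwise deleting $y$ would leave $\rho(A_\mu,F)$ unchanged, contrary to the choice of $F$. Hence $\Delta(A_\mu,F)<r$ for all $\mu\in V_F$, and therefore $V_F\subseteq G_r\cap U$.
\end{proof}

\section{Residual continuity of pullback attractors}\label{pullback}

Let $S_\lambda(\cdot,\cdot)$, $\lambda\in\Lambda$, be processes on $X$. We need continuity in the parameter only on the set $D$ from (L2):
\begin{itemize}
\item[(L3$_D$)] for each $\lambda\in\Lambda$ and $t\ge s$,
$$
\sup_{x\in D}d\big(S_\mu(t,s)x,S_\lambda(t,s)x\big)\to0\qquad\text{as}\qquad\mu\to\lambda.
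$$
\end{itemize}
Each of (i) and (ii) in Theorem~\ref{original} implies (L2) and (L3$_D$), so that theorem is contained in the following one.

\begin{theorem}\label{main}
Assume {\rm(L1)}, {\rm(L2)} and {\rm(L3$_D$)}. Then there is a residual set $\Lambda_*\subseteq\Lambda$ at whose points all the maps $\lambda\mapsto\A_\lambda(t)$, $t\in\R$, are continuous.
\end{theorem}

\begin{proof}
Let $\lambda\in\Lambda$ and $t\ge s$. Since $\A_\mu(t)=S_\mu(t,s)\A_\mu(s)$ and $\A_\mu(s)\subseteq D$, condition (L3$_D$) gives
\begin{equation}\label{key}
\Delta\big(\A_\mu(t),\,S_\lambda(t,s)\A_\mu(s)\big)\to0\qquad\text{as}\qquad\mu\to\lambda.
\end{equation}
As $S_\lambda(t,s)\A_\mu(s)\subseteq S_\lambda(t,s)D$, it follows that
$$
\limsup_{\mu\to\lambda}\rho\big(\A_\mu(t),\A_\lambda(t)\big)\le\rho\big(S_\lambda(t,s)D,\A_\lambda(t)\big).
$$
By (A2) the right-hand side tends to zero as $s\to-\infty$, so $\lambda\mapsto\A_\lambda(t)$ is upper semicontinuous everywhere. Applying Lemma~\ref{net} at each integer time and intersecting, we obtain a residual set $\Lambda_*$ at whose points $\lambda\mapsto\A_\lambda(n)$ is continuous for all $n\in\Z$.

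Now let $\lambda\in\Lambda_*$ and $t\in\R$, and take an integer $n\le t$. By \eqref{image} with $f=S_\lambda(t,n)$ and $A=\A_\lambda(n)$, for which $f(A)=\A_\lambda(t)$, we have
$$
\Delta\big(S_\lambda(t,n)\A_\mu(n),\,\A_\lambda(t)\big)\to0\qquad\text{as}\qquad\mu\to\lambda.
$$
Adding \eqref{key} with $s=n$ yields $\Delta\big(\A_\mu(t),\A_\lambda(t)\big)\to0$.
\end{proof}

We make three remarks. First, the Baire category theorem is needed only if one wishes to add that $\Lambda_*$ is dense when $\Lambda$ is a complete metric space. Second, \eqref{E} does not follow from (L1)--(L3). If $\Lambda$ is the closed unit ball of $X=\ell^2$ and $S_\lambda(t,s)x=\lambda+e^{s-t}(x-\lambda)$, then $\A_\lambda(t)=\{\lambda\}$ and (L1)--(L3) hold, but \eqref{E} fails for every ball. Third, the boundedness of $D$ was used only to invoke (A2). The proof is unchanged if $D$ is replaced, also in (L3$_D$), by sets $D(s)\supseteq\bigcup_\mu\A_\mu(s)$ such that $\rho\big(S_\lambda(t,s)D(s),\A_\lambda(t)\big)\to0$ as $s\to-\infty$ for all $\lambda$ and $t$.

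\section{Residual continuity of uniform attractors}\label{uniform}

Lemma~\ref{net} also gives \cite[Theorem 4.1]{HOR2}, again for an arbitrary parameter space.

\begin{theorem}\label{unif}
Let $K\subseteq X$ be a compact set with the following properties:
\begin{itemize}
\item[\rm(a)] given $\lambda\in\Lambda$ and a bounded set $B$, there is a $t_{B,\lambda}\ge0$ such that $S_\lambda(t+s,s)B\subseteq K$ for all $t\ge t_{B,\lambda}$ and $s\in\R$;
\item[\rm(b)] for each $t>0$, the map $\lambda\mapsto S_\lambda(t+s,s)x$ is continuous, uniformly for $(s,x)\in\R\times K$.
\end{itemize}
Then the map $\lambda\mapsto\UA_\lambda$ is continuous at each point of a residual subset of $\Lambda$.
\end{theorem}

It is standard \cite{CV} that under (a) the attractor $\UA_\lambda$ exists and lies in every closed uniformly attracting set; we recall why. A sequence $S_\lambda(t_j+s_j,s_j)x_j$, with $(x_j)$ bounded and $t_j\to\infty$, eventually lies in $K$. It therefore has a cluster point, which belongs to every closed uniformly attracting set. The intersection of all such sets is thus a non-empty compact subset of $K$ from which no such sequence stays a positive distance away. Hence it is uniformly attracting, and it equals $\UA_\lambda$.

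\begin{proof}[Proof of Theorem~\ref{unif}]
For $T>0$ put $K_\mu(T)=\bigcup_{s\in\R}S_\mu(T+s,s)K$, as in \cite{HOR2}. If $B$ is bounded and $t\ge t_{B,\mu}+T$, then for all $s$
$$
S_\mu(t+s,s)B\subseteq S_\mu(t+s,t+s-T)K\subseteq K_\mu(T).
$$
So $\overline{K_\mu(T)}$ is uniformly attracting for $S_\mu$ and contains $\UA_\mu$. Consequently
$$
\rho(\UA_\mu,\UA_\lambda)\le\rho\big(K_\mu(T),K_\lambda(T)\big)+\rho\big(K_\lambda(T),\UA_\lambda\big).
$$
The last term is small for large $T$, because $\UA_\lambda$ is uniformly attracting. For fixed $T$, the first term on the right tends to zero as $\mu\to\lambda$, by (b). Thus $\lambda\mapsto\UA_\lambda$ is upper semicontinuous everywhere, and Lemma~\ref{net} applies.
\end{proof}

\end{document}
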